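\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[The similarity problem with arbitrary weights]{On the similarity problem for indefinite Sturm--Liouville and elliptic operators with arbitrary sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
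We determine all real weights $w$ for which $-w^{-1}\mathrm{d}^2/\mathrm{d}x^2$ is similar to a self-adjoint operator in $L_2(|w|\dd x)$. For regular problems, this is the Riesz basis property of the eigenfunctions. The criterion is a reverse Poincar\'e inequality for the primitive of $w$, and nothing is assumed about the set where $w$ changes sign. It follows from a general result: if $L\geq0$ is self-adjoint with a positivity preserving semigroup and $J$ is a measurable sign, then $JL$ is similar to a self-adjoint operator exactly when it has linear resolvent growth along the imaginary axis. We also treat elliptic operators in every dimension and complex weights.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

This article concerns the eigenvalue problems
\begin{align}
-u''&=\lambda wu\quad\text{in } I\subset\bR,\label{SL}\\
-\operatorname{div}(a\nabla u)&=\lambda wu\quad\text{in }\Omega\subset\bR^d,\label{ELL}
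\end{align}
where the real weight $w$ changes sign. Both have the form $Au=\lambda u$ with $A=JL$, where $J=\sgn w$ and $L$ is a nonnegative self-adjoint operator in $H=L_2(|w|\dd x)$. The \emph{similarity problem} asks for which weights $A$ is similar to a self-adjoint operator in $H$. If $L$ has a compact inverse, this means that $H$ has a Riesz basis of eigenfunctions of $A$. The question arises when variables are separated in the forward-backward equation $w\,\partial_tu=\partial_x^2u$ of kinetic theory \cite{BG,Beals}.

The problem can be read as a question about initial traces. Suppose that $L$ has a bounded inverse. Let $X_0=D(L^{1/2})$ and let $X_1$ be the completion of $H$, with the norms
\begin{equation}\label{couple}
\|f\|_{X_0}:=\|L^{1/2}f\|_H,\qquad \|f\|_{X_1}:=\|L^{-1/2}Jf\|_H.
\end{equation}
It is known (see \cite{AMN,Pyatkov}) that similarity amounts to the identity
\begin{equation}\label{interp}
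(X_0,X_1)_{1/2,2}=H,
\end{equation}
whose left-hand side is the trace space of finite energy solutions of $J\partial_tu+Lu=0$.

Choi, Lee, Seo, and Woo \cite{CLSW} find trace spaces for equations without exact scaling. They bound the $K$-functional by Laplace transforms, build the required extensions from a subordinator, and sum over scales by Hardy's inequality. Like them, we approach the trace space in \eqref{interp} through a $K$-functional. The Laplace transform of $e^{-sL}$ leads to a $K$-type functional. A nearly optimal competitor for it is a truncation of the quotient $T_t(Jf)/T_tJ$, where $T_t$ is the average of $e^{-sL}$ with respect to the gamma subordinator. A discrete Hardy inequality then turns the outcome into a condition on $w$.

Two ideas are borrowed from harmonic analysis. Division by the average of the weight is the device of the $T(b)$ theorem \cite{DJS,CJS}. To sum over scales without a doubling condition, we use a Bellman function of the kind employed for Carleson embeddings \cite{NTV}, and we follow it along a Markov evolution as in \cite{CD}.

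We now recall the earlier work on \eqref{SL} and \eqref{ELL}. Beals \cite{Beals} proved the Riesz basis property for weights with power-like behavior at the turning points; see also \'Curgus and Langer \cite{CL}. Volkmer \cite{Volkmer} showed that the property can fail, and explicit examples were given by Abasheeva and Pyatkov \cite{AP} and by Fleige \cite{Fleige}. Parfenov \cite{Par03} found a necessary and sufficient condition for odd weights with one turning point. For weights close to odd ones, see \cite{Par05,CFK}. Problems on unbounded intervals were studied by \'Curgus and Najman \cite{CN} and by Karabash, Kostenko, and Malamud \cite{KKM}, and Kostenko \cite{Kostenko} obtained a criterion in the odd case.

The closest work known to us is that of \'Curgus, Derkach, and Trunk \cite{CDT}. For one turning point and without symmetry, they give a criterion in terms of the two Weyl functions. They express it through the weight when one of the two one-sided primitives of $|w|$ is positively increasing, and when both are slowly varying. For \eqref{ELL}, sufficient conditions that require some regularity of the sets $\{\pm w>0\}$ are in \cite{Pyatkov}. We know of no earlier explicit criterion that covers all weights with one turning point, and of none for arbitrary sign changes or for \eqref{ELL}.

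\subsection{Main results}
Let $I\subset\bR$ be an open interval, bounded or not, and let $w\in L_{1,\mathrm{loc}}(I)$ be real with $w\neq0$ a.e. Let $L$ be the operator in $L_2(I,|w|\dd x)$ associated with the closure of the form $\int_I|v'|^2\dd x$ on $C_c^\infty(I)$. At a regular endpoint, this is the Dirichlet condition. We write $W$ for a primitive of $w$.

\begin{thm}[Similarity criterion; arbitrary weights on an interval]\label{thm_SL}
The operator $A=(\sgn w)L$ is similar to a self-adjoint operator if and only if there is a constant $C_0$ such that
\begin{equation}\label{RP}
\int_Q|w|\dd x\leq C_0\left(\frac1{|Q|}\int_{2Q}|W-W_{2Q}|^2\dd x\right)^{1/2}
\end{equation}
for every compact interval $Q$ with $2Q\subset I$.

In particular, if $I$ is bounded and $w\in L_1(I)$, then the normalized Dirichlet eigenfunctions of \eqref{SL} form a Riesz basis of $L_2(I,|w|\dd x)$ if and only if \eqref{RP} holds.
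\end{thm}

\begin{corollary}[Riesz basis criterion; one turning point]\label{cor_one}
Let $I=(-1,1)$, $w\in L_1(I)$, and $xw(x)>0$ a.e. Put $W_\pm(x):=\int_0^x|w(\pm s)|\dd s$. Then the Riesz basis property holds if and only if, for some $\theta\in(0,1)$,
\begin{equation}\label{one}
\limsup_{x\downarrow0}\frac{W_+(\theta x)\wedge W_-(\theta x)}{W_+(x)\vee W_-(x)}<1.
\end{equation}
\end{corollary}

For odd $w$, \eqref{one} is the condition of \cite{Par03}. It is then the lower scaling bound in the definition of the class $\mathcal I_o$ of \cite{CLSW}, required near the origin. Condition \eqref{one} also contains the two cases of \cite{CDT} mentioned above. Necessary conditions of this kind go back to \cite{AP,Par05}.

\begin{rem}
Theorem \ref{thm_SL} also decides the problem for $-(pu')'+qu=\lambda wu$, where $p>0$, $q$ is real, $1/p,q\in L_{1,\mathrm{loc}}(I)$, and $L$ is the Friedrichs extension, provided that $L\geq0$. In that case the equation with $\lambda=0$ has a solution $\eta>0$ on $I$. The unitary substitution $u=\eta\,(v\circ y)$ with $y'=1/(p\eta^2)$ gives \eqref{SL} in the variable $y$, with the weight $p\eta^4w$.
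\end{rem}

For the general result, let $(\mathcal X,\mu)$ be a $\sigma$-finite measure space and let $H$ be the complex space $L_2(\mathcal X,\mu)$. From now on we assume that
\begin{equation}\label{pos}
L=L^*\geq0,\qquad e^{-sL}f\geq0\quad\text{whenever } f\geq0,\ s>0.
\end{equation}
We put $V:=D(L^{1/2})$ and $\cE(v):=\|L^{1/2}v\|^2$, and $E_s$ denotes the spectral projection of $L$ for $[0,s]$. Every symmetric Dirichlet form, local or not, satisfies \eqref{pos}. So does every nonnegative Schr\"odinger operator with a real potential, taken as a Friedrichs extension.

\begin{thm}[Similarity criterion; positive semigroups]\label{thm_abs}
Let $J:\mathcal X\to\{-1,1\}$ be measurable and $A=JL$. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is similar to a self-adjoint operator.
\item The inverses $(1+itA)^{-1}$, $t\in\bR\setminus\{0\}$, exist and are uniformly bounded.
\item There is $N\geq1$ such that for all $t>0$ and $v\in V$,
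\begin{equation}\label{U}
\|v\|\leq N\left(\sqrt{t\cE(v)}+\|(1+tL)^{-1/2}Jv\|\right).
\end{equation}
\item There is $R\geq1$ such that $\|v\|\leq R\|E_{Rs}Jv\|$ for all $s>0$ and $v\in\ran E_s$.
\end{enumerate}
\end{thm}

The substance of this theorem is that (ii) implies (i). For \eqref{SL} with one turning point, this implication is essentially contained in the Weyl function criterion of \cite{CDT}. It is false if the positivity of the semigroup is dropped; see Example \ref{ex_pos}.

\begin{thm}[Similarity criterion; elliptic operators]\label{thm_ell}
Let $\Omega$ be $\bR^d$ or a bounded Lipschitz domain. Let $a$ be a real, symmetric, bounded, uniformly elliptic measurable matrix, and let $w$ be real with $w,1/w\in L_\infty(\Omega)$. The Dirichlet realization of $-w^{-1}\operatorname{div}(a\nabla\,\cdot\,)$ is similar to a self-adjoint operator if and only if there is $\delta>0$ such that every open cube $Q\subset\Omega$ contains a cube $Q'$ with
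\begin{equation}\label{para}
\Big|\int_{Q'}w\dd x\Big|\geq\delta|Q|.
\end{equation}
\end{thm}

Condition \eqref{para} is the para-accretivity of \cite{DJS}. It allows weights that take both signs in every open set (Example \ref{ex_dense}).

The method also applies to complex weights. Recall that $A$ is \emph{sectorial} if the inverses $(1+tA)^{-1}$, $t>0$, exist and are uniformly bounded.

\begin{thm}[Functional calculus; complex weights]\label{thm_complex}
Let $L$ be injective and let $\beta$ be a complex function with $\beta,1/\beta\in L_\infty$. If $\beta L$ is sectorial, then it has a bounded $H^\infty$-calculus. This is always the case if $\re\beta\geq c$ for some $c>0$.
\end{thm}

Results of this type were proved for $-\beta\Delta$ by McIntosh and Nahmod \cite{MN}, and for elliptic operators with Gaussian heat kernel bounds by Duong and Ouhabaz \cite{DO}. Theorem \ref{thm_complex} needs neither kernel bounds nor a metric on $\mathcal X$.

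\section*{Notations}

$\bullet$ $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $H$, and $\cE(u,v):=\langle L^{1/2}u,L^{1/2}v\rangle$.

$\bullet$ Intervals and cubes have positive measure $|Q|$, and cubes are parallel to the axes. The concentric dilate of $Q$ by the factor $c$ is $cQ$, and $W_Q$ is the mean of $W$ over $Q$.

$\bullet$ $\wedge$ and $\vee$ stand for minimum and maximum.

$\bullet$ $X\lesssim Y$ means $X\leq CY$ with $C$ independent of the functions and of the scale $t$. We write $X\simeq Y$ if also $Y\lesssim X$.

\section{Preliminaries}

\subsection{Averages associated with the gamma subordinator}
For $t>0$ and $v\in H$, put
$$
G_t:=(1+tL)^{-1},\qquad T_t:=(1+tL)^{-1/2},\qquad D_t(v):=\langle(1-G_t)v,v\rangle.
$$
By the spectral theorem,
\begin{equation}\label{gamma}
G_t=\int_0^\infty\frac{e^{-s/t}}t\,e^{-sL}\dd s,\qquad T_t=\int_0^\infty\gamma_t(s)\,e^{-sL}\dd s,\qquad\gamma_t(s):=\frac{e^{-s/t}}{\sqrt{\pi ts}}.
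\end{equation}
Here $\gamma_t$ is the density of $t\,\Gamma_{1/2}$, where $(\Gamma_r)_{r\geq0}$ is the subordinator with Laplace exponent $\log(1+\lambda)$. The spectral theorem also gives
\begin{gather}
D_t(v)=\|v-G_tv\|^2+t\cE(G_tv),\qquad\langle(1-T_t)v,v\rangle\leq D_t(v)\leq t\cE(v),\label{Dt}\\
t\,\partial_tT_t=-\tfrac12(1-G_t)T_t,\label{flow}\\
\|T_tg\|=\sup\big\{|\langle g,z\rangle|: z\in V,\ \|z\|^2+t\cE(z)\leq1\big\},\label{dual}
\end{gather}
where $\cE(v):=\infty$ for $v\notin V$.

We call $L$ \emph{Markovian} if, in addition to \eqref{pos}, $\mu$ is finite and $e^{-sL}1\leq1$ for $s>0$. Let $L$ be Markovian and $P\in\{G_t,T_t\}$. By \eqref{gamma}, $P$ is positivity preserving and $P1\leq1$. By symmetry, $P$ extends to a positive contraction of $L_1$, and
\begin{equation}\label{mass}
\int P\varphi\dd\mu=\int\varphi\,P1\dd\mu,\qquad\varphi\in L_1.
\end{equation}

\begin{lem}\label{lem_comm}
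Let $L$ be Markovian and let $J$ be a complex function with $|J|\leq1$. Then for $v\in H$ and $t>0$,
$$
\|T_t(Jv)-v\,T_tJ\|^2\leq2D_t(v).
$$
\end{lem}

\begin{proof}
Write $T=T_t$. For $c\in\bC$, positivity, the Cauchy--Schwarz inequality, and $T1\leq1$ give
$$
|T(Jv)-c\,TJ|^2\leq(T|v-c|)^2\leq T(|v-c|^2)=T(|v|^2)-2\re(\bar c\,Tv)+|c|^2\,T1\quad\text{a.e.}
$$
The outer inequality holds off one null set for all $c$ in a countable dense set, hence for all $c$ by continuity. We may therefore take $c=v(x)$ at the point $x$. After integration, \eqref{mass} bounds the right-hand side by $2\langle(1-T)v,v\rangle$, and \eqref{Dt} applies.
\end{proof}

\subsection{The resolvent and a $K$-type functional}
In this subsection and in Section \ref{sec_quad}, $J$ is any complex measurable function with $|J|\leq1$. For $g\in H$ and $t>0$, define
$$
\cK(t,g):=\inf_{u\in H}\Big\{\sqrt{D_t(u)}+\|T_t(g-Ju)\|\Big\}.
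$$
It is upper semicontinuous in $t$, hence measurable. In the setting of \eqref{couple}, $\cK(t,Jf)$ is a version of $t^{1/2}K(t^{-1},f;X_0,X_1)$ in which an additional error, measured in $H$, is allowed.

\begin{lem}\label{lem_res}
Let $t>0$. Suppose that $S_t:=(J+tL)^{-1}$ exists and $\|S_t\|\leq M$. Then
\begin{equation}\label{fact}
S_t=T_tY_tT_t\quad\text{for an operator $Y_t$ with }\|Y_t\|\leq4M+3.
\end{equation}
Moreover, with $N=8M+7$, for all $v,g\in H$,
\begin{gather}
\|v\|\leq N\Big(\sqrt{D_t(v)}+\|T_t(Jv)\|\Big),\label{UD}\\
\sqrt{t\cE(S_tg)}\leq N\cK(t,g).\label{SK}
\end{gather}
\end{lem}

\begin{proof}
We omit the index $t$. The identities $S-G=G(1-J)S=S(1-J)G$ yield
$$
S=G+G(1-J)G+G(1-J)S(1-J)G.
$$
Since $G=T^2$, $\|T\|\leq1$, and $|1-J|\leq2$, this proves \eqref{fact}.

For $u\in H$, let $z:=Sg-Gu$. Since $tLGu=u-Gu$, we have
$$
(J+tL)z=g-Ju+(J-1)(u-Gu).
$$
By \eqref{fact} and \eqref{Dt},
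$$
\big(\|z\|^2+t\cE(z)\big)^{1/2}=\|T^{-1}z\|\leq(4M+3)\Big(\|T(g-Ju)\|+2\sqrt{D_t(u)}\Big).
$$
For \eqref{UD}, take $g=0$ and $u=v$, and use $\|v\|\leq\|z\|+\sqrt{D_t(v)}$. For \eqref{SK}, use $\sqrt{t\cE(Sg)}\leq\sqrt{t\cE(z)}+\sqrt{D_t(u)}$ and take the infimum over $u$.
\end{proof}

\section{A quadratic estimate for the $K$-type functional}\label{sec_quad}

In this section we show that \eqref{UD}, which involves one scale at a time, implies square integrability over all scales.

\begin{prop}\label{prop_K}
Suppose that \eqref{UD} holds for all $t>0$ and $v\in H$. Then
$$
\int_0^\infty\cK(t,g)^2\,\frac{\mathrm{d}t}t\leq C(N)\|g\|^2,\qquad g\in H.
$$
\end{prop}

We derive the proposition from the next lemma, which is proved afterwards.

\begin{lem}\label{lem_bell}
Let $L$ be Markovian and let $\psi$ be a complex Lipschitz function on the closed unit disc. Then there is $\Lambda$, depending only on $\psi$, such that
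$$
\int_0^\infty D_t\big(T_tg\cdot\psi(T_tJ)\big)\frac{\mathrm{d}t}t\leq\Lambda\|g\|^2,\qquad g\in H.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop_K}]
\textbf{Step 1)} Assume that $L$ is Markovian and that \eqref{UD} holds for $0<t\leq\tau$. We bound the integral over $(0,\tau)$ independently of $\tau$. Put $\delta:=1/(2N)$ and
$$
\psi_0(y):=\frac{\bar y}{|y|^2\vee\delta^2},\qquad\psi_1(y):=1-y\psi_0(y).
$$
Both functions are Lipschitz, and $\psi_1(y)=0$ for $|y|\geq\delta$. Let
$$
h_t:=T_tg,\quad b_t:=T_tJ,\quad u_t:=h_t\psi_0(b_t),\quad v_t:=h_t\psi_1(b_t)=h_t-u_tb_t.
$$
Then $|v_tb_t|\leq\delta|v_t|$. By \eqref{UD} and Lemma \ref{lem_comm},
$$
\|v_t\|\leq N\Big((1+\sqrt2)\sqrt{D_t(v_t)}+\delta\|v_t\|\Big),
$$
so that $\|v_t\|\leq5N\sqrt{D_t(v_t)}$. Next,
$$
T_t(g-Ju_t)=v_t+\big(u_tb_t-T_t(Ju_t)\big).
$$
Using $u_t$ as a competitor and applying Lemma \ref{lem_comm} again, we obtain
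$$
\cK(t,g)\leq3\sqrt{D_t(u_t)}+5N\sqrt{D_t(v_t)},\qquad0<t\leq\tau.
$$
Lemma \ref{lem_bell} for $\psi_0$ and $\psi_1$ gives the required bound.

\textbf{Step 2)} Now assume only \eqref{pos}. Fix $\tau>0$ and put $L':=L+\tau^{-1}$. A prime marks the objects built from $L'$. For $t\leq\tau$ we have $D_t\leq D_t'$ and $\|T_tg\|\leq\sqrt2\|T'_tg\|$. Hence, for these $t$, $\cK\leq\sqrt2\,\cK'$, and $L'$ satisfies \eqref{UD} with $\sqrt2N$ in place of $N$.

Choose $\varphi\in H$ with $\varphi>0$ a.e., and let
$$
\eta:=\int_0^\infty e^{-sL'}\varphi\dd s\in H.
$$
Then $\eta\geq0$ and $e^{-sL'}\eta\leq\eta$. If $\eta$ vanished on a set $F$ with $0<\mu(F)<\infty$, then the nonnegative continuous function $s\mapsto\int_Fe^{-sL'}\varphi\dd\mu$ would vanish identically, which is false at $s=0$. Thus $\eta>0$ a.e.

Multiplication by $\eta$ is a unitary map from $L_2(\eta^2\mu)$ onto $H$ which commutes with $J$, and $\eta^{-1}L'\eta$ is Markovian on $L_2(\eta^2\mu)$. Step 1 for this operator gives $\int_0^\tau\cK(t,g)^2\dd t/t\leq C(N)\|g\|^2$. We let $\tau\to\infty$.
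\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bell}]
For $\xi=(x,y)\in\bC^2$ with $|y|\leq1$, put
$$
B(\xi):=\frac{|x|^2}{2-|y|^2},\qquad F(\xi):=x\psi(y),\qquad r:=\frac x{2-|y|^2}.
$$
The real differential of $B$ is
$$
\mathrm dB(\xi)[\dot x,\dot y]=2\re(\bar r\dot x)+2|r|^2\re(\bar y\dot y).
$$
For a second point $\xi'=(x',y')$, with the corresponding $r'$, expansion gives
$$
B(\xi')-B(\xi)-\mathrm dB(\xi)[\xi'-\xi]=(2-|y'|^2)|r'-r|^2+|r|^2|y'-y|^2.
$$
With $\chi(y):=(2-|y|^2)\psi(y)$, we also have
$$
F(\xi')-F(\xi)=(r'-r)\chi(y')+r\big(\chi(y')-\chi(y)\big).
$$
Therefore, for $\Lambda:=\sup|\chi|^2+\operatorname{Lip}(\chi)^2$,
\begin{equation}\label{breg}
|F(\xi')-F(\xi)|^2\leq\Lambda\big(B(\xi')-B(\xi)-\mathrm dB(\xi)[\xi'-\xi]\big).
\end{equation}
The choice $\xi=0$ shows that $|F|^2\leq\Lambda B$.

Fix $t$, and write $\zeta=\zeta_t:=(T_tg,T_tJ)$ and $G=G_t$. For a constant $\xi$, insert the function $\xi'=\zeta$ in \eqref{breg} and apply $G$. Then add \eqref{breg} with $\xi'=0$, multiplied by $1-G1\geq0$. The result is
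$$
G\big(|F(\zeta)|^2\big)-2\re\big(\overline{F(\xi)}\,G(F(\zeta))\big)+|F(\xi)|^2\leq\Lambda\Big(G(B(\zeta))-B(\xi)-\mathrm dB(\xi)[G\zeta-\xi]\Big)
$$
a.e. Both sides are continuous in $\xi$. As in Lemma \ref{lem_comm}, we may take $\xi$ to be the value of $\zeta$ at the point in question. All terms are then integrable, and \eqref{mass} gives
$$
2D_t(F(\zeta))+\int(1-G1)\big(\Lambda B(\zeta)-|F(\zeta)|^2\big)\dd\mu\leq\Lambda\int\mathrm dB(\zeta)[(1-G)\zeta]\dd\mu.
$$
The integral on the left is nonnegative.

The map $t\mapsto\gamma_t$ is continuously differentiable in $L_1(0,\infty)$. By \eqref{gamma}, $t\mapsto\zeta_t$ is continuously differentiable in $L_2\times L_\infty$. Hence $\Phi(t):=\int B(\zeta_t)\dd\mu$ is continuously differentiable. By \eqref{flow}, the last inequality implies
$$
D_t(F(\zeta_t))\leq-\Lambda t\,\Phi'(t).
$$
Since $0\leq\Phi\leq\|g\|^2$, integration against $\mathrm{d}t/t$ finishes the proof.
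\end{proof}

Lemma \ref{lem_res} and Proposition \ref{prop_K} together give the estimate that we use below.

\begin{corollary}\label{cor_quad}
Suppose that $S_t=(J+tL)^{-1}$ exists and $\|S_t\|\leq M$ for all $t>0$. Then
$$
\int_0^\infty\cE(S_tg)\dd t\leq C(M)\|g\|^2,\qquad g\in H.
$$
\end{corollary}

\section{Proof of Main Results}

We first prove the results for general semigroups. The results for differential operators then reduce to a study of \eqref{U}.

\subsection{Proof of Theorems \ref{thm_abs} and \ref{thm_complex}: positive semigroups}

\subsubsection{Proof of Theorem \ref{thm_abs}}
Note that $1+itA=J(J+itL)$. The implication (i)$\Rightarrow$(ii) follows from the spectral theorem.

\textbf{(ii)$\Rightarrow$(iii)}: Apply Lemma \ref{lem_res} to $-iJ$ in place of $J$. Then \eqref{UD} and \eqref{Dt} give \eqref{U}.

\textbf{(iii)$\Rightarrow$(ii)}: Let $t>0$, $u\in D(L)$, and $g=(J\pm itL)u$. Then
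$$
t\cE(u)=|\im\langle g,u\rangle|\leq\|g\|\|u\|,\qquad\|T_tJu\|\leq\|g\|+\|tLT_tu\|\leq\|g\|+\sqrt{t\cE(u)}.
$$
By \eqref{U}, $\|u\|\leq N\|g\|+2N\sqrt{\|g\|\|u\|}$, and so $\|u\|\leq(2N+4N^2)\|g\|$. The closed operators $J\pm itL$ are adjoint to each other and both are bounded below. Hence they are invertible, with uniformly bounded inverses.

\textbf{(iii)$\Rightarrow$(iv)}: Let $v\in\ran E_s$, $t:=1/(4N^2s)$, and $R:=64N^4$. Then $N\sqrt{t\cE(v)}\leq\|v\|/2$, and therefore
$$
\|v\|\leq2N\|T_tJv\|\leq2N\|E_{Rs}Jv\|+2N(tRs)^{-1/2}\|v\|=2N\|E_{Rs}Jv\|+\tfrac12\|v\|.
$$

\textbf{(iv)$\Rightarrow$(iii)}: For $v\in V$ and $s:=1/t$, we have $\|v-E_sv\|\leq\sqrt{t\cE(v)}$ and
$$
\|E_sv\|\leq R\|E_{Rs}JE_sv\|\leq R\sqrt{1+R}\,\|T_tJv\|+R\|v-E_sv\|.
$$

\textbf{(ii)$\Rightarrow$(i)}: Put $R_t:=(1+itA)^{-1}=(J+itL)^{-1}J$. Corollary \ref{cor_quad}, applied to $-iJ$ and to $iJ$, gives
\begin{equation}\label{upper}
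q(f):=\int_{\bR}\cE(R_tf)\dd t\lesssim\|f\|^2.
\end{equation}
The operator $iA$ is densely defined and sectorial. Thus $R_t\to1$ strongly as $t\downarrow0$, and $R_t\to\Pi$ strongly as $t\to\infty$, where $\Pi$ is the bounded projection onto $\ker A$ along $\overline{\ran A}$ (see \cite[Proposition 2.1.1]{Haase}). We have $\partial_tR_t=-iR_tAR_t$ and $(JR_t)^*=JR_{-t}$. Hence
$$
\langle J(f-\Pi f),g\rangle=i\int_0^\infty\langle AR_tf,JR_{-t}g\rangle\dd t=i\int_0^\infty\cE(R_tf,R_{-t}g)\dd t.
$$
The Cauchy--Schwarz inequality and \eqref{upper} for $g$ yield $\|f-\Pi f\|^2\lesssim q(f)$. Consequently,
\begin{equation}\label{equiv}
\|\Pi f\|^2+q(f)\simeq\|f\|^2,
\end{equation}
so that
$$
(f,g)_A:=\langle\Pi f,\Pi g\rangle+\int_{\bR}\cE(R_tf,R_tg)\dd t
$$
is an equivalent inner product on $H$. For $f,g\in D(A)$ we have $\Pi Af=\Pi Ag=0$ and
$$
\cE(R_tAf,R_tg)=\langle JLR_tf,LR_tg\rangle=\cE(R_tf,R_tAg).
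$$
Thus $A$ is symmetric for $(\cdot,\cdot)_A$. Since $1\pm iA$ are surjective, it is self-adjoint for this inner product, which proves (i). \qed

\subsubsection{Proof of Theorem \ref{thm_complex}}
We use the following theorem of McIntosh \cite{McI}; see also \cite[Section 7.3]{Haase}. An injective sectorial operator $A$ in a Hilbert space has a bounded $H^\infty$-calculus if
\begin{equation}\label{mcintosh}
\int_0^\infty\|tA(1+tA)^{-2}f\|^2\,\frac{\mathrm{d}t}t\lesssim\|f\|^2
\end{equation}
holds both for $A$ and for $A^*$.

Let $A=\beta L$ and $J:=1/\beta$. After multiplying $\beta$ by a positive constant, we may assume $|J|\leq1$. Since $1+tA=\beta(J+tL)$, sectoriality means that the operators $S_t$ exist and are uniformly bounded. Moreover, $tA(1+tA)^{-2}=S_t\,tL\,S_tJ$. By \eqref{fact},
$$
\|tA(1+tA)^{-2}f\|^2\lesssim\|T_t\,tL\,S_tJf\|^2\leq t\cE(S_tJf),
$$
and Corollary \ref{cor_quad} gives \eqref{mcintosh} for $A$. The same argument applies to $\bar\beta L$, because $(\bar J+tL)^{-1}=S_t^*$. The adjoint $A^*=L\bar\beta$ is similar to $\bar\beta L$, so it also satisfies \eqref{mcintosh}.

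Finally, if $\re\beta\geq c>0$, then $\re J\geq c'$ for some $c'>0$. In that case $J+tL$ and its adjoint are bounded below by $c'$, and $\|S_t\|\leq1/c'$. \qed

\subsection{Proof of Theorems \ref{thm_SL} and \ref{thm_ell}: differential operators}
In this subsection $\mathrm d\mu=|w|\dd x$ and $J=\sgn w$, so that $\langle Jv,z\rangle=\int v\bar zw\dd x$. The forms under consideration are Dirichlet forms, hence \eqref{pos} holds. By Theorem \ref{thm_abs}, it remains to decide when \eqref{U} holds. It suffices to test \eqref{U} on smooth compactly supported functions, since they form a core.

\subsubsection{Proof of Theorem \ref{thm_SL}}
Elements of $V$ are locally absolutely continuous with $\cE(z)=\int_I|z'|^2\dd x$, and $V$ contains all Lipschitz functions with compact support in $I$. We write
$$
\omega(Q):=\|W-W_{2Q}\|_{L_2(2Q,\mathrm{d}x)}.
$$

\textbf{Necessity of \eqref{RP}}: Assume \eqref{U}. Let $2Q\subset I$, $\ell:=|Q|$, and $m:=\mu(Q)$. Let $v$ be the continuous function that equals $1$ on $Q$, vanishes outside $2Q$, and is affine on the two remaining intervals. Then $\cE(v)=4/\ell$ and $\|v\|\geq\sqrt m$. For $t:=\ell m/(16N^2)$, \eqref{U} gives
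\begin{equation}\label{nec}
\sqrt m\leq2N\|T_tJv\|.
\end{equation}
Let $\|z\|^2+t\cE(z)\leq1$. Then $\min_Q|z|\leq m^{-1/2}\leq(\ell/t)^{1/2}$ and $\int_{2Q}|z'|\dd x\leq(2\ell/t)^{1/2}$. Hence $\sup_{2Q}|z|\leq3(\ell/t)^{1/2}$ and $\cE(v\bar z)^{1/2}\leq7t^{-1/2}$. Integration by parts yields
$$
|\langle Jv,z\rangle|=\Big|\int_{2Q}(W-W_{2Q})(v\bar z)'\dd x\Big|\leq7t^{-1/2}\omega(Q).
$$
With \eqref{dual} and \eqref{nec}, this gives $m\leq56N^2\ell^{-1/2}\omega(Q)$, which is \eqref{RP}.

\textbf{Sufficiency of \eqref{RP}}: Fix $t>0$ and $v\in C_c^\infty(I)$.

\textbf{Step 1)} We partition $I$ at the scale $t$. Fix $x_0\in I$. Given $x_k$ with $k\geq0$, let $x_{k+1}\in I$ be the point to the right of $x_k$ for which $I_k:=[x_k,x_{k+1}]$ satisfies $|I_k|\mu(I_k)=t$. If there is no such point, we stop, put $I_k:=I\cap[x_k,\infty)$, and call $k$ an \emph{end} index. In that case $I_k$ is bounded and $|I_k|\mu(I_k)\leq t$. We define $I_k$ for $k<0$ in the same way, moving to the left. Since $\mu$ is locally finite, the points $x_k$ do not accumulate in $I$. Put
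$$
m_k:=\frac t{|I_k|},\qquad s_k:=\sqrt{m_k}\,\sup_{I_k}|v|,\qquad o_k:=\sqrt{m_k}\int_{I_k}|v'|\dd x.
$$
Only finitely many $s_k$ are nonzero. We have $\mu(I_k)\leq m_k$, with equality unless $k$ is an end index, and so
\begin{equation}\label{disc}
\|v\|^2\leq\sum_ks_k^2,\qquad\sum_ko_k^2\leq t\cE(v).
\end{equation}
An index which is not an end index is \emph{good} if $m_{k-1}\vee m_{k+1}<2m_k$, and \emph{bad} otherwise.

\textbf{Step 2)} We control the end indices and the bad indices by a Hardy inequality. If $k$ is an end index, then $v$ has a zero in $I_k$, so $s_k\leq o_k$. If $k$ is bad, choose $\sigma(k)\in\{k-1,k+1\}$ with $m_{\sigma(k)}\geq2m_k$. The intervals $I_k$ and $I_{\sigma(k)}$ share an endpoint, and therefore
$$
s_k\leq2^{-1/2}s_{\sigma(k)}+o_k.
$$
Every index has at most two preimages under $\sigma$. A bad index $j$ has at most one, since its neighbor $\sigma(j)$ satisfies $m_{\sigma(j)}>m_j$. Let $U^2$ be the sum of $s_k^2$ over the bad indices, and let $U_0^2$ be the sum over all other indices. Then
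$$
U\leq2^{-1/2}(U^2+2U_0^2)^{1/2}+\sqrt{t\cE(v)}\leq2^{-1/2}U+U_0+\sqrt{t\cE(v)}.
$$
Together with \eqref{disc}, this proves
\begin{equation}\label{hardy}
\|v\|^2\lesssim t\cE(v)+\sum_{k\text{ good}}s_k^2.
\end{equation}

\textbf{Step 3)} Let $k$ be good. Then $|I_{k\pm1}|>|I_k|/2$, so $2I_k$ lies in the interior of $I_{k-1}\cup I_k\cup I_{k+1}$. In particular, $\mu(2I_k)\leq5m_k$, and almost every point lies in at most three of these intervals $2I_k$. By \eqref{RP}, $\omega(I_k)\geq\sqrt{tm_k}/C_0$.

Let $z_k$ be the Lipschitz function which vanishes outside $2I_k$ and satisfies
$$
z_k'=-\frac{W-W_{2I_k}}{\sqrt t\,\omega(I_k)}\quad\text{on }2I_k.
$$
It exists because the right-hand side has mean zero. We have
$$
t\cE(z_k)=1,\qquad\sup|z_k|^2\leq\frac2{m_k},\qquad\|z_k\|^2\leq10,\qquad\int z_kw\dd x=\frac{\omega(I_k)}{\sqrt t}\geq\frac{\sqrt{m_k}}{C_0}.
$$
Put $c_k:=\langle Jv,z_k\rangle$. For every $y\in I_k$,
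$$
\Big|c_k-v(y)\int z_kw\dd x\Big|\leq\mu(2I_k)\sup|z_k|\int_{2I_k}|v'|\dd x\leq10\Big(t\int_{2I_k}|v'|^2\dd x\Big)^{1/2}.
$$
It follows that
\begin{equation}\label{good}
\sum_{k\text{ good}}s_k^2\lesssim t\cE(v)+\sum_{k\text{ good}}|c_k|^2.
\end{equation}
The finite sum $z:=\sum_{k\text{ good}}c_kz_k$ satisfies
$$
\langle Jv,z\rangle=\sum_{k\text{ good}}|c_k|^2,\qquad\|z\|^2+t\cE(z)\leq33\sum_{k\text{ good}}|c_k|^2.
$$
Hence, by \eqref{dual},
\begin{equation}\label{bessel}
\sum_{k\text{ good}}|c_k|^2\leq33\|T_tJv\|^2.
\end{equation}
Now \eqref{hardy}--\eqref{bessel} give \eqref{U}.

For the last assertion, let $I$ be bounded and $w\in L_1(I)$. Then $A^{-1}=L^{-1}J$ is compact. Its eigenvalues are simple, and they are real because $\cE(u)=\lambda\int|u|^2w\dd x$ for an eigenfunction $u$. Such an operator is similar to a self-adjoint one exactly when its normalized eigenfunctions form a Riesz basis. \qed

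\subsubsection{Proof of Corollary \ref{cor_one}}
Take $W(0)=0$, so that $W(\pm x)=W_\pm(x)$ for $x>0$. Put $\underline W:=W_+\wedge W_-$ and $\overline W:=W_+\vee W_-$.

Assume \eqref{RP}, and let $\theta\leq1/2$. Take $2Q=[-x,x]$. Replacing $W_{2Q}$ by the constant $\overline W(x)$ can only increase the right-hand side of \eqref{RP}. Thus
$$
\underline W(\theta x)^2\leq2C_0^2\Big(\big(\overline W(x)-\underline W(\theta x)\big)^2+\theta\,\overline W(x)^2\Big).
$$
If the upper limit in \eqref{one} equals $1$, then $1\leq2C_0^2\theta$. Hence \eqref{one} holds for small $\theta$.

Conversely, assume \eqref{one}. The functions $W_\pm$ are continuous and strictly increasing. So there is $\rho<1$ with $\underline W(\theta x)\leq\rho\overline W(x)$ for all $x\in(0,1]$. We use the following observation. If $W\leq c_1$ on one subinterval of $2Q$ and $W\geq c_2$ on another, both of length at least $\kappa|Q|$, then
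\begin{equation}\label{two}
c_2-c_1\leq2(\kappa|Q|)^{-1/2}\omega(Q).
\end{equation}
Indeed, $|W-W_{2Q}|\geq(c_2-c_1)/2$ on one of the two subintervals.

Let $Q=[x_1,x_2]$ and $\ell=|Q|$. By symmetry we may assume $x_1+x_2\geq0$.

$\bullet$ Case 1. $x_1\geq\ell/4$. Then $W$ increases on $[x_1-\ell/4,x_2+\ell/4]$. Apply \eqref{two} with $c_i=W(x_i)$ to obtain \eqref{RP}.

$\bullet$ Case 2. $x_1<\ell/4$. Then $[-\ell/4,\ell/4]\subset2Q$. Put
$$
c_1:=\underline W(\theta\ell/8),\qquad c_2:=\overline W(\ell/8)\vee W(x_1)\vee W(x_2).
$$
Since $W$ increases away from the origin, \eqref{two} applies with $\kappa=\theta/8$. (If $x_1\geq0$, then $W(x_1)\leq W(x_2)$, so $x_1$ plays no role.) As $c_2-c_1\geq(1-\rho)c_2$ and $\mu(Q)\leq2c_2$, \eqref{RP} follows. \qed

\subsubsection{Proof of Theorem \ref{thm_ell}}
Here $V=H_0^1(\Omega)$ and $\cE(v)\simeq\int|\nabla v|^2\dd x$, and $\|\cdot\|$ is equivalent to the unweighted $L_2$-norm. We extend functions by zero outside $\Omega$.

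Assume \eqref{para}, and let $v\in C_c^\infty(\Omega)$. Tile $\bR^d$, up to a null set, by open cubes $Q$ of side $\sqrt t$. If $Q\not\subset\Omega$, then $v$ vanishes on a fixed proportion of $3Q$, and Poincar\'e's inequality gives
$$
\int_Q|v|^2\dd x\lesssim t\int_{3Q}|\nabla v|^2\dd x.
$$
If $Q\subset\Omega$, take $Q'$ as in \eqref{para}; then $|Q'|\simeq|Q|$. Cutting off near $\partial Q'$, we find $z_Q\in C_c^\infty(Q)$ with
$$
|z_Q|+\sqrt t\,|\nabla z_Q|\lesssim|Q|^{-1/2},\qquad\Big|\int z_Qw\dd x\Big|\geq\frac\delta2|Q|^{1/2}.
$$
Comparing $v$ with its mean on $Q$, we get
$$
\int_Q|v|^2\dd x\lesssim|\langle Jv,z_Q\rangle|^2+t\int_Q|\nabla v|^2\dd x.
$$
The functions $z_Q$ have disjoint supports, so $\sum_Q|\langle Jv,z_Q\rangle|^2\lesssim\|T_tJv\|^2$ as in \eqref{bessel}. Summation over $Q$ gives \eqref{U}.

Suppose now that \eqref{U} holds and that \eqref{para} fails for every $\delta$. Then there are cubes $Q_j=y_j+\ell_j(0,1)^d\subset\Omega$ such that the integrals of $w_j:=w(y_j+\ell_j\,\cdot\,)$ over all subcubes of $(0,1)^d$ tend to zero. Hence $w_j\to0$ weakly in $L_2((0,1)^d)$. Fix a nonzero $v\in C_c^\infty((0,1)^d)$ and $\theta>0$. Apply \eqref{U} and \eqref{dual} to $v((\,\cdot-y_j)/\ell_j)$ with $t=\theta\ell_j^2$. After rescaling,
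$$
\|v\|_{L_2(\bR^d)}\leq C\sqrt\theta\,\|\nabla v\|_{L_2(\bR^d)}+C\|(1-\theta\Delta)^{-1/2}(vw_j)\|_{L_2(\bR^d)},
$$
with $C$ independent of $j$ and $\theta$. By Rellich's theorem, the last term tends to zero as $j\to\infty$. Letting $\theta\downarrow0$ gives $v=0$, a contradiction. \qed

\section{Traces and subordination}

In this section $J$ takes the values $\pm1$. We first return to \eqref{interp}. Its equivalence with similarity is known, and we include the short argument. Combined with Theorem \ref{thm_SL}, it identifies the weights for which $L_2(|w|\dd x)$ is the trace space of the forward-backward equation.

For $\alpha\in(0,1]$, let $\mathrm{Tr}_\alpha$ be the space of initial values, in the sense of \cite{CLSW}, of the functions
$$
u\in L_2\big((0,\infty),t^{\alpha-1}\dd t;X_0\big)\quad\text{with}\quad\partial_t^\alpha u\in L_2\big((0,\infty),t^{\alpha-1}\dd t;X_1\big).
$$
Here $\partial_t^\alpha$ is the Caputo derivative if $\alpha<1$. The trace and extension theorems \cite[Theorems 1.1, 1.2, 1.5, and 1.6]{CLSW}, with $p=2$ and the $A_2$ weight $|t|^{\alpha-1}$, state that $\mathrm{Tr}_\alpha=(X_0,X_1)_{1/2,2}$.

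\begin{corollary}[Trace space of forward-backward equations]
Let $L$ have a bounded inverse and let $\alpha\in(0,1]$. Then $\mathrm{Tr}_\alpha=H$, with equivalent norms, if and only if the conditions of Theorem \ref{thm_abs} hold.
\end{corollary}

\begin{proof}
The operator $Z:=L^{-1}J$ extends to an isometry from $X_1$ into $X_0$. It is bounded and self-adjoint in each of the Hilbert spaces $X_0$ and $X_1$. For real $t\neq0$, put $R_t:=Z(Z+it)^{-1}$. This is a contraction in both spaces, $\|R_tf\|_{X_0}\leq|t|^{-1}\|f\|_{X_1}$, and $R_t(1+itA)u=u$ for $u\in D(L)$.

If \eqref{interp} holds, then $R_t$ is uniformly bounded in $H$ by interpolation. Thus $J\pm itL$ are uniformly bounded below, and (ii) follows as in the proof of Theorem \ref{thm_abs}.

Conversely, assume (ii). Then $R_t=(1+itA)^{-1}$ on $H$. The bounds above and the decomposition $f=R_tf+itAR_tf$ give
$$
\|R_tf\|_{X_0}\leq K(|t|^{-1},f;X_0,X_1)\leq2\|R_tf\|_{X_0},\qquad f\in H.
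$$
Hence $\|f\|^2_{(X_0,X_1)_{1/2,2}}\simeq q(f)\simeq\|f\|^2$, by \eqref{equiv} with $\Pi=0$. Since $X_0$ is dense in both spaces, \eqref{interp} follows.
\end{proof}

Condition (iv) shows that similarity passes to non-local operators.

\begin{corollary}[Subordination]
Let $\phi\not\equiv0$ be a Bernstein function with $\phi(0)=\phi(0+)=0$. If $JL$ is similar to a self-adjoint operator, then so is $J\phi(L)$. The converse holds if $\phi(\lambda s)\geq c\lambda^\varepsilon\phi(s)$ for some $c,\varepsilon>0$ and all $\lambda\geq1$, $s>0$.
\end{corollary}

\begin{proof}
The operator $e^{-r\phi(L)}$ is an average of $e^{-sL}$ with respect to the law of a subordinator \cite{SSV}. Thus $\phi(L)$ satisfies \eqref{pos}. Let $E^\phi_\sigma$ be its spectral projection for $[0,\sigma]$. The function $\phi$ is strictly increasing and concave. Hence $E^\phi_{\phi(s)}=E_s$ and $E_{Rs}\leq E^\phi_{R\phi(s)}$, while $E^\phi_\sigma=1$ for $\sigma\geq\sup\phi$. So (iv) for $L$ implies (iv) for $\phi(L)$. Under the additional assumption, $E^\phi_{R\phi(s)}\leq E_{R's}$ for some $R'\geq R$ independent of $s$, which gives the converse.
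\end{proof}

\appendix
\section{Examples}

\begin{example}[Infinitely many sign changes]\label{ex_dense}
Let $I=(0,1)$. For $w(x)=\sgn\sin(1/x)$, the primitive with $W(0)=0$ satisfies $W(x)=O(x^2)$. Thus \eqref{RP} fails for $Q=[x,2x]$ as $x\downarrow0$, and the eigenfunctions do not form a Riesz basis.

On the other hand, define a dyadic martingale on $I$ by $M_0=0$ and
$$
M_{k+1}=M_k\pm\tfrac12(1-|M_k|),
$$
with the two signs taken on the two halves of each dyadic interval of length $2^{-k}$. Then $|M_k|<1$, and $M_k$ converges a.e.\ to a function $w$. The increments tend to zero, so $|w|=1$ a.e. The mean of $w$ over each dyadic interval lies in $(-1,1)$. Hence $w$ takes both signs, on sets of positive measure, in every subinterval of $I$. Yet each dyadic interval has a half on which the mean of $w$ has modulus at least $1/2$. So \eqref{para} holds, and the normalized eigenfunctions form a Riesz basis of $L_2(0,1)$.
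\end{example}

\begin{example}[Positivity of the semigroup cannot be dropped]\label{ex_pos}
We use a conditional basis, in the spirit of \cite{BC}. Let $H_\pm:=L_2((-\pi,\pi),|x|^{\pm1/2}\dd x)$. Let $(e_k)_{k\geq0}$ be the trigonometric system, orthonormal in $L_2(-\pi,\pi)$ and ordered by the frequencies $0,1,-1,2,-2,\dots$. It is a conditional Schauder basis of each of $H_\pm$ \cite{Babenko}. The vectors $e_k$ and the coefficient functionals $f\mapsto\hat f_k$ are uniformly bounded in both spaces. On $H=H_+\oplus H_-$, put
$$
J(f,g):=(|x|^{-1/2}g,|x|^{1/2}f),\qquad Z(f,g):=\sum_k2^{-k}(\hat g_ke_k,\hat f_ke_k).
$$
Then $J$ is a self-adjoint involution, hence unitarily equivalent to multiplication by a sign. The operator $Z$ is compact and injective, and
$$
\langle JZ(f,g),(f,g)\rangle=\sum_k2^{-k}\big(|\hat f_k|^2+|\hat g_k|^2\big).
$$
Therefore $A:=Z^{-1}$ has the form $JL$ with $L=(ZJ)^{-1}$ self-adjoint and nonnegative. On the $k$th pair of coefficients, $(1+itA)^{-1}$ acts by the matrix
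$$
\frac1{1+4^kt^2}\begin{pmatrix}1&-i2^kt\\-i2^kt&1\end{pmatrix}.
$$
The diagonal entries have bounded variation in $k$ and the other entries are summable in $k$, uniformly in $t$. Hence condition (ii) of Theorem \ref{thm_abs} holds.

If $A$ were similar to a self-adjoint operator, then $F(A)$ would be bounded for every bounded even Borel function $F$. Since $F(A)(e_k,0)=F(2^k)(e_k,0)$, the basis $(e_k)$ of $H_+$ would be unconditional. Thus (i) fails.
\end{example}

\end{document}
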